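\documentclass[12pt,journal,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks[1]
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{Cyber Physical Attacks with Control Objectives Against Arbitrary Detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An attacker wishes to hold a cyber-physical system near a target state without being detected. Chen, Kar, and Moura found the optimal attack when the attacker reads every sensor and detection is modeled by a penalty on the $\chi^2$ statistic. We determine what is achievable against all detectors. For any set of compromised channels, any linear Gaussian observations of the attacker, and any false alarm exponent, including zero, the time-averaged cost has a sharp threshold given by a convex program. Above the threshold, one linear attack defeats every detector. Below it, one detector, which knows nothing about the attacker, defeats every causal attack with probability exponentially close to one. If the attacker reads every sensor, the threshold is the value of a finite log-determinant program. In that case we also solve the finite horizon problem under any Kullback--Leibler budget, and an infinite budget recovers the earlier attack. With noisy readings, we show that no finite-dimensional linear attack need attain the threshold.
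\end{abstract}

\section{Introduction}\label{sect: introduction}
An attacker who controls some of the sensors and actuators of a cyber-physical system (CPS) must weigh the effect of an attack against the evidence that it leaves. Chen, Kar, and Moura~\cite{Chen} studied this trade-off for a linear plant with a Kalman filter and a feedback controller. Their attacker minimizes the quadratic distance to a target state plus the energy of the filter's innovations, and their main theorem shows that a linear feedback is optimal.

That theorem has two limitations. First, innovation energy is only a proxy for detection. It rewards innovations that are unnaturally small, and it ignores their correlation in time. Section~\ref{sect: example} gives a system in which the minimizing attack is caught with probability one by a detector that has no false alarms. Second, the attacker must read every sensor exactly. Removing this assumption is posed as future work in~\cite{Chen}.

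This paper removes both limitations. Theorem~\ref{thm: finite} keeps the model and cost of~\cite{Chen} and adds a budget on the Kullback--Leibler (KL) divergence of the system's entire record, which limits the power of every detector. It gives an attack that is optimal among all causal attacks, including nonlinear and randomized ones. Theorem~\ref{thm: threshold}, our main result, uses no proxy and allows partial and noisy observations. It identifies the long-run cost above which an attack can avoid an alarm, and below which it cannot. Theorem~\ref{thm: formula} computes this threshold by a finite convex program for the attacker of~\cite{Chen}. We place no assumption on the plant or on the compromised channels beyond those of~\cite{Chen}.

The closest work with the same control objective is~\cite{ChenConstraints}, which bounds the bias that the attack adds to each innovation. This controls the $\chi^2$ detector, but it excludes attacks that change the innovations while preserving their law, such as the sign reversal of Guo \textit{et al.}~\cite{Guo}. Bai, Pasqualetti, and Gupta~\cite{Bai} introduced the false alarm exponent as a measure of stealth against arbitrary detectors and related it to the KL rate; see also~\cite{Kung}. They bound a particular estimation error under actuator attacks, and attain the bound for right invertible plants without invariant zeros. KL trade-offs have also been found for attacks on the control signal~\cite{Zhang} and for injections independent of the plant noise~\cite{Fang}. Zhou and Hu~\cite{Zhou} treat continuous time attacks that are adapted to the corrupted output. Their attacker has no information that the system lacks, so the divergence is a quadratic cost. Our attacker has private information, and the divergence contains an entropy term.

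We borrow several ideas. The parametrization by a causal filter plus independent noise comes from the theory of Gaussian feedback capacity~\cite{CoverPombra,Kim}. The relaxation of the observer's Riccati recursion to a matrix inequality follows Sabag, Kostina, and Hassibi~\cite{Sabag}; it is applied to communication through control systems in~\cite{Rips,Jahangiri}. Our detector combines likelihood ratios in the manner of Robbins~\cite{Robbins}. That one test can be optimal against all alternatives goes back to Hoeffding~\cite{Hoeffding} and, for adversaries acting on memoryless sources, to~\cite{Barni}. The main new steps here are a sample path converse, which needs no ergodicity or moment assumption on the attack, and a way of switching on an attack of zero KL rate with arbitrarily small total divergence.

Section~\ref{sect: background} states the model and the problems, and Section~\ref{sect: effect} describes the response of the CPS to an attack. Section~\ref{sect: main} solves the finite horizon problem, and Section~\ref{sect: asymptotic} establishes the threshold. Section~\ref{sect: example} gives examples and Section~\ref{sect: conclusion} concludes. The lemmas are proved in the appendices.

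\section{Background}\label{sect: background}
\subsection{Notation}
We write $\|x\|_Q^2=x^TQx$. For a matrix $M$, the pseudoinverse, conjugate transpose, and Frobenius norm are $M^\dagger$, $M^H$, and $\|M\|_F$. The symbol $r_{<t}$ stands for all $r_u$ with $-\infty<u<t$, and $h$ is differential entropy. A function $M(z)=\sum_kM_kz^{-k}$ on the unit circle acts on sequences by convolution, and is causal if $M_k=0$ for $k<0$. The average over the circle is denoted by $\oint$.

We use the matrix Szeg\H{o} formula~\cite{WienerMasani}. For a wide-sense stationary process, let $V_\infty$ be the error covariance of the best linear one-step predictor based on the infinite past, and let $\Phi$ be the density of the absolutely continuous part of the spectral measure. Then
\begin{equation}\label{eqn: szego}
\log\det V_\infty=\oint\log\det\Phi ,
\end{equation}
where both sides may be $-\infty$. This is also the limit of $N^{-1}$ times the log-determinant of the covariance of $N$ consecutive samples.

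\subsection{System Model}
As in~\cite{Chen}, the plant is
\begin{equation}
x_{t+1}=Ax_t+Bu_t+\Gamma e_t+w_t,\qquad y_t=Cx_t+\Psi e_t+v_t,
\end{equation}
with state $x_t\in\mathbb{R}^n$, output $y_t\in\mathbb{R}^p$, and attack $e_t\in\mathbb{R}^s$. The noises $w$ and $v$ are independent, white, and Gaussian, with positive definite covariances. The pair $(A,C)$ is observable and $[\Gamma^T\ \Psi^T]^T$ is injective. The system runs the steady state Kalman filter and a feedback controller:
\begin{equation}\label{eqn: filter}
r_t=S^{-1}(y_t-C\widehat x_{t|t-1}),\quad \widehat x_t=\widehat x_{t|t-1}+KSr_t,\quad u_t=L\widehat x_t,\quad \widehat x_{t+1|t}=A_L\widehat x_t .
\end{equation}
Here $K$ is the Kalman gain, $S$ is the square root of the nominal innovation covariance, and $A_L=A+BL$. The matrices $A_L$ and $A-AKC$ are stable. We have $e_t=0$ for $t<0$, and the loop is stationary before the attack. Without an attack, the $r_t$ are i.i.d.\ $\mathcal N(0,I_p)$. The $\chi^2$ statistic is $\|r_t\|^2$.

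A \textit{detector} with horizon $N$ is any test, possibly randomized, based on $r_{\le N}$. By~\eqref{eqn: filter}, this sequence determines all outputs, inputs, and estimates up to time $N$. The false alarm probability is the probability of an alarm when $e\equiv0$.

\subsection{Attacker Model}
\begin{assumption}\label{ass: attacker}
The attacker knows the model and, at every time $t\in\mathbb{Z}$, observes
\[
o_t=C_1x_t+C_2v_t+C_3\widehat x_{t-1}+v^a_t .
\]
The matrices $C_i$ are arbitrary, and $v^a$ is an independent white Gaussian noise, possibly zero.
\end{assumption}
An \textit{attack} is any sequence in which $e_t$, $t\ge0$, is a measurable function of $o_{\le t}$ and of a private random element $U$ that is independent of the noises. It is \textit{linear Gaussian} if $U$ is Gaussian and the functions are affine. The attacker of~\cite{Chen} has $o_t=(Cx_t+v_t,\widehat x_{t-1})$, and we call this attacker \textit{fully informed}.

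For a target $x^*$ and weights $Q_t\succ0$ and $R_t\succeq0$, define
\begin{equation}
q_t=\|x_t-x^*\|_{Q_t}^2+\|r_t\|_{R_t}^2,\qquad J=\E\sum_{t=0}^Nq_t .
\end{equation}
This is the cost of~\cite{Chen} when $R_t\succ0$ and that of~\cite{ChenConstraints} when $R_t=0$. Let $D_N$ be the KL divergence of the law of $r_{\le N}$ under attack from its nominal law. If the $r_t$ are square integrable, the chain rule gives
\begin{equation}\label{eqn: chain}
D_N=\sum_{t=0}^N\Big(\tfrac12\E\|r_t\|^2+\tfrac p2\log2\pi-h(r_t\mid r_{<t})\Big).
\end{equation}
By Pinsker's inequality, a detector with false alarm probability $\alpha$ raises an alarm under attack with probability at most $\alpha+\sqrt{D_N/2}$.

\subsection{Problem Statement}
The first problem is to find, for a budget $\delta\in[0,\infty]$, an attack that attains
\[
J_N^*(\delta)=\inf\{J: D_N\le\delta\}.
\]
For the second problem, let the weights be constants $Q$ and $R$. An attack \textit{succeeds at level $j$} against a detector if $N^{-1}\sum_{t=0}^Nq_t\le j$ and there is no alarm. Given the permitted false alarm probability, we ask at which levels an attack can succeed as $N\to\infty$.

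\section{Attack Effect}\label{sect: effect}
A superscript $0$ marks the value that a variable would take with the same noises and no attack. Let $\omega_t=\widehat x_{t|t-1}-\widehat x^0_{t|t-1}$ and $d_t=x_t-x_t^0-\omega_t$. Subtracting the nominal equations gives $\omega_0=d_0=0$ and
\begin{equation}\label{eqn: effect}
\begin{split}
\omega_{t+1}&=A_L\omega_t+A_LKS(r_t-r_t^0),\\
d_{t+1}&=Ad_t-AKS(r_t-r_t^0)+\Gamma e_t,\\
S(r_t-r_t^0)&=Cd_t+\Psi e_t .
\end{split}
\end{equation}
This is a system with input $e_t$ and state $\theta_t=(\omega_t,d_t)$. It is stable, since its state matrix is block triangular with diagonal blocks $A_L$ and $A-AKC$. Hence $\zeta_t=(x_t,r_t)$ satisfies
\[
\zeta=\zeta^0+Ge,
\]
where $G$ is causal, stable, and rational, with row blocks $G_x$ and $G_r$.

\begin{lemma}\label{lem: energy}
There is a constant $\kappa$ such that, for every $N$ and on every sample path,
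\[
\sum_{t=0}^N\|\theta_t\|^2+\sum_{t=0}^{N-1}\|e_t\|^2+\|\Psi e_N\|^2\le\kappa\sum_{t=0}^N\|\zeta_t-\zeta^0_t\|^2 .
\]
For a square integrable stationary input and its stationary response, $\E\|\theta_0\|^2+\E\|e_0\|^2\le\kappa\,\E\|(Ge)_0\|^2$.
\end{lemma}

The difference $o_t-o_t^0$ is a known linear function of $e_0,\dots,e_{t-1}$. By induction, the attacks are therefore exactly the sequences in which $e_t$ is a function of $(U,o^0_{\le t})$. The process $o^0$ is the output of a stable system driven by white Gaussian noise. It has a Wold representation $o^0=W_o\nu$, where $W_o$ is rational with full column rank, $\nu$ is standard white Gaussian noise, and $\nu_{\le t}$ and $o^0_{\le t}$ determine each other linearly~\cite{Rozanov}. Thus \textit{an attack is any sequence in which $e_t$ is a function of $(U,\nu_{\le t})$.} For the fully informed attacker we take $\nu=r^0$.

Projecting $\zeta^0$ on the whole sequence $\nu$ gives
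\begin{equation}\label{eqn: projection}
\zeta^0=M\nu+\zeta^\perp,
\end{equation}
where $\zeta^\perp$ is independent of $(U,\nu)$. The filter $M$ has row blocks $M_x$ and $M_r$ and need not be causal. It is rational, because $MW_o^H$ is the cross spectral density of $\zeta^0$ and $o^0$. It is bounded on the circle, because $MM^H\preceq\Phi^0$, where $\Phi^0$ is the spectral density of $\zeta^0$. Its coefficients therefore decay exponentially.

\section{Optimal Attack Strategy}\label{sect: main}
In this section the attacker is fully informed. We split the attacker's state into the part that the system could infer from its own record and the part that remains private.

\subsection{Optimal Solution}
Let $\xi_t=(\widehat x_{t|t-1},d_t,1)$ and $\phi_t=(\xi_t,\nu_t,e_t)$. Let $\cE$ and $\cM$ be the matrices with $\xi_t=\cE\phi_t$ and $\nu_t=\cM\phi_t$. From~\eqref{eqn: filter} and~\eqref{eqn: effect},
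\begin{equation}\label{eqn: augmented}
\xi_{t+1}=\cF\phi_t,\qquad r_t=\cG\phi_t,\qquad x_t-x^*=\cH\phi_t+n_t,
\end{equation}
where $n_t=x^0_t-\widehat x^0_t\sim\mathcal N(0,\widehat P)$ is independent of $(U,\nu_{\le t})$, and
\begin{gather*}
\cF=\begin{bmatrix}A_L&A_LKC&0&A_LKS&A_LK\Psi\\0&A-AKC&0&0&\Gamma-AK\Psi\\0&0&1&0&0\end{bmatrix},\\
\cG=\begin{bmatrix}0&S^{-1}C&0&I_p&S^{-1}\Psi\end{bmatrix},\qquad
\cH=\begin{bmatrix}I_n&I_n&-x^*&KS&0\end{bmatrix}.
\end{gather*}

Consider pairs $(Y,Z)$ of positive semidefinite matrices indexed by the coordinates of $\phi_t$. A pair is \textit{admissible} if
\[
\cM Y=0,\qquad \cM Z\cM^T=I_p,\qquad \cE Z\cM^T=0,
\]
and if the diagonal entry of the constant coordinate is $1$ in $Y$ and $0$ in $Z$. A \textit{chain} is a sequence of admissible pairs in which consecutive pairs satisfy
\begin{gather}
\cE(Y_{t+1}+Z_{t+1})\cE^T=\cF(Y_t+Z_t)\cF^T,\label{eqn: moment}\\
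\begin{bmatrix}\cF Z_t\cF^T-\cE Z_{t+1}\cE^T&\cF Z_t\cG^T\\ \cG Z_t\cF^T&\cG Z_t\cG^T\end{bmatrix}\succeq0 .\label{eqn: lmi}
\end{gather}
Define
\begin{align*}
f_t(Y,Z)&=\trace(Q_t\widehat P)+\trace\big((\cH^TQ_t\cH+\cG^TR_t\cG)(Y+Z)\big),\\
g(Y,Z)&=\tfrac12\big(\trace(\cG(Y+Z)\cG^T)-\log\det(\cG Z\cG^T)-p\big).
\end{align*}
The function $g$ is convex and lower semicontinuous, with values in $[0,\infty]$.

Each chain defines an attack, as follows. Put
\[
X_t=\cE Z_t\cE^T,\quad \cK_t=\cF Z_t\cG^T(\cG Z_t\cG^T)^\dagger,\quad W_t=(\cF-\cK_t\cG)Z_t(\cF-\cK_t\cG)^T .
\]
By Schur complements, \eqref{eqn: lmi} is equivalent to $X_{t+1}\preceq W_t$. Let $\mathcal L_t$ and $\overline\Pi_t$ be the coefficient and residual matrices for the linear regression of the $e$ block on the $\xi$ block, when the second moment matrix is $Y_t$. Let $[\mathcal J_t\ \mathcal O_t]$ and $\widetilde\Pi_t$ be those for the regression of the $e$ block on the $(\xi,\nu)$ block under $Z_t$. The attacker keeps a private state $\widetilde\xi_t$, sets $\overline\xi_t=\xi_t-\widetilde\xi_t$, and uses
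\begin{equation}\label{eqn: strategy}
\begin{gathered}
e_t=\overline e_t+\widetilde e_t,\qquad \overline e_t=\mathcal L_t\overline\xi_t+\overline\eta_t,\qquad \widetilde e_t=\mathcal J_t\widetilde\xi_t+\mathcal O_t\nu_t+\widetilde\eta_t,\\
\widetilde\xi_{t+1}=X_{t+1}W_t^\dagger(\cF-\cK_t\cG)\widetilde\phi_t+\eta'_t,\qquad \widetilde\phi_t=(\widetilde\xi_t,\nu_t,\widetilde e_t).
\end{gathered}
\end{equation}
The private noises $\overline\eta_t,\widetilde\eta_t,\eta_t'$ are independent centered Gaussian vectors with covariances $\overline\Pi_t$, $\widetilde\Pi_t$, and $X_{t+1}-X_{t+1}W_t^\dagger X_{t+1}\succeq0$.

\begin{theorem}[Optimal Attack Under a Divergence Budget]\label{thm: finite}
Let $\delta\in[0,\infty]$, and assume $R_t\succ0$ if $\delta=\infty$. Then $J_N^*(\delta)$ is the value of the convex program
\begin{equation}\label{eqn: program}
\min\ \sum_{t=0}^Nf_t(Y_t,Z_t)\quad\text{subject to}\quad\sum_{t=0}^Ng(Y_t,Z_t)\le\delta,
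\end{equation}
taken over chains with $X_0=0$ and $\cE Y_0\cE^T=\E\,\xi_0\xi_0^T$. The minimum is attained. For any minimizer, the attack~\eqref{eqn: strategy} with $\widetilde\xi_0=0$ is optimal among all attacks.
\end{theorem}

\begin{corollary}\label{cor: gain}
Let $R_t\succ0$ and $\delta>0$. Let $\mathcal L^\lambda_t\xi_t+\mathcal O^\lambda_t\nu_t$ be the unconstrained optimal feedback of~\cite{Chen} for the weights $Q_t$ and $R_t+\lambda I_p$, written in the coordinates~\eqref{eqn: augmented}. For some $\lambda\ge0$, the attack of Theorem~\ref{thm: finite} has $\overline e_t=\mathcal L_t^\lambda\overline\xi_t$ for all $t<N$. If $\delta=\infty$, then $e_t=\mathcal L^0_t\xi_t+\mathcal O^0_t\nu_t$ for all $t<N$.
\end{corollary}

The size of~\eqref{eqn: program} is linear in $N$. With $\delta=0$, it gives the best attack under which every detector raises alarms exactly at its false alarm rate.

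\subsection{Intermediate Results}
The first lemma passes from attacks to chains, and the second passes back.

\begin{lemma}\label{lem: moments}
Consider an attack with square integrable $\phi_0,\dots,\phi_N$. Let $Y_t$ and $Z_t$ be the second moment matrices of $\E[\phi_t\mid r_{<t}]$ and $\phi_t-\E[\phi_t\mid r_{<t}]$. They form a chain with the initial conditions of Theorem~\ref{thm: finite}. Moreover, $\E q_t=f_t(Y_t,Z_t)$ and $D_N\ge\sum_tg(Y_t,Z_t)$.
\end{lemma}

\begin{lemma}\label{lem: realization}
Given a chain, run~\eqref{eqn: augmented} and~\eqref{eqn: strategy} from initial data independent of $\nu_t,\overline\eta_t,\widetilde\eta_t,\eta'_t$, $t\ge0$. Suppose that $\widetilde\xi_0\sim\mathcal N(0,X_0)$ is independent of $(\overline\xi_0,r_{<0})$ and that $\overline\xi_0$ has second moment $\cE Y_0\cE^T$. Then, for every $t$, the vector $\overline\phi_t=\phi_t-\widetilde\phi_t$ has second moment $Y_t$, and $\widetilde\phi_t\sim\mathcal N(0,Z_t)$ is independent of $(\overline\phi_t,r_{<t})$.
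\end{lemma}

\subsection{Proof of Theorem~\ref{thm: finite}}
\begin{proof}[Proof (Theorem~\ref{thm: finite})]
Take an attack with $J<\infty$ and $D_N\le\delta$; the zero attack is one. If $\delta<\infty$, the Donsker--Varadhan inequality gives
\[
\tfrac14\E\sum_{t=0}^N\|r_t\|^2\le D_N+\log\E\exp\Big(\tfrac14\sum_{t=0}^N\|r^0_t\|^2\Big)\le\delta+\tfrac{(N+1)p}2\log2 .
\]
If $\delta=\infty$, the left side is bounded by a multiple of $J$. The component of $e_N$ in the null space of $\Psi$ affects neither $J$ nor $D_N$, so we delete it. Since $Q_t\succ0$, Lemma~\ref{lem: energy} now bounds every $\E\|\phi_t\|^2$ in terms of $J$. Lemma~\ref{lem: moments} gives a feasible chain with value $J$. A minimizing sequence of attacks thus gives a bounded sequence of feasible chains. Any limit point is feasible and has value $J_N^*(\delta)$.

Conversely, take any feasible chain and apply~\eqref{eqn: strategy}. By Lemma~\ref{lem: realization}, $\phi_t$ has second moment $Y_t+Z_t$, so $J=\sum_tf_t(Y_t,Z_t)$. Also,
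\[
h(r_t\mid r_{<t})\ge h(r_t\mid r_{<t},\overline\phi_t)=h(\cG\widetilde\phi_t)=\tfrac12\log\det(2\pi\mathrm{e}\,\cG Z_t\cG^T).
\]
By~\eqref{eqn: chain}, $D_N\le\sum_tg(Y_t,Z_t)\le\delta$. Hence no feasible chain has value below $J_N^*(\delta)$, and every minimizer gives an optimal attack.
\end{proof}

\begin{proof}[Proof (Corollary~\ref{cor: gain})]
Let $J^\lambda$ be the cost with weights $Q_t$ and $R_t+\lambda I_p$. Completing squares in the dynamic program gives, for every square integrable attack,
\begin{equation}\label{eqn: squares}
J^\lambda=\min J^\lambda+\sum_{t=0}^N\E\|e_t-\mathcal L_t^\lambda\xi_t-\mathcal O_t^\lambda\nu_t\|^2_{\Delta_t}.
\end{equation}
Here $\|e\|_{\Delta_t}^2$ is the least remaining cost of the noiseless problem with zero target, zero state at time $t$, and first input $e$. By Lemma~\ref{lem: energy}, $\Delta_t\succ0$ for $t<N$. This settles the case $\delta=\infty$.

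If $\delta<\infty$, the chain of the zero attack has $\sum_tg=0<\delta$. By Lagrange duality, for some $\lambda\ge0$ an optimal chain minimizes $J^\lambda-\lambda\sum_t\log\det(\cG Z_t\cG^T)$ among the chains with finite $g$ and the given initial conditions. By Lemma~\ref{lem: realization}, the sum in~\eqref{eqn: squares} equals $\sum_t\E\|\overline e_t-\mathcal L_t^\lambda\overline\xi_t\|_{\Delta_t}^2$ plus a function of the $Z_t$. Replacing $\overline e_t$ by $\mathcal L_t^\lambda\overline\xi_t$ in~\eqref{eqn: strategy} gives a chain with the same $Z_t$ for which this first part vanishes. It must therefore vanish for the optimal chain.
\end{proof}

\section{Asymptotic Attack Performance}\label{sect: asymptotic}
We return to the general attacker of Assumption~\ref{ass: attacker} and take constant weights.

\subsection{Detection Threshold}
A \textit{design} is a triple $(\mu,F,\Omega)$. Here $\mu\in\mathbb{R}^s$, $F$ is a real causal filter with square summable coefficients, and $\Omega$ is the spectral density of a centered stationary Gaussian process $\eta$ that is independent of all the noises. The design defines the stationary input $\check e=\mu+F\nu+\eta$. The response $\check\zeta=\zeta^0+G\check e$ has mean $G(1)\mu$ and spectral density
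\begin{equation}\label{eqn: spectrum}
\Phi=\Phi^0+GFM^H+MF^HG^H+G\Phi_eG^H,\qquad\Phi_e=FF^H+\Omega,
\end{equation}
with diagonal blocks $\Phi_x$ and $\Phi_r$. Its cost and divergence rate are
\begin{align*}
J_\infty&=\|G_x(1)\mu-x^*\|_Q^2+\|G_r(1)\mu\|_R^2+\oint\big(\trace(Q\Phi_x)+\trace(R\Phi_r)\big),\\
D_\infty&=\tfrac12\|G_r(1)\mu\|^2+\tfrac12\oint\big(\trace\Phi_r-\log\det\Phi_r-p\big).
\end{align*}
Define
\begin{equation}\label{eqn: threshold}
J_\infty^*(\epsilon)=\inf\{J_\infty: D_\infty\le\epsilon\}.
\end{equation}
This is a convex program in $(\mu,F,\Phi_e)$ under the constraint $\Phi_e\succeq FF^H$.

We next define a detector. List all autoregressive models $(k,H_1,\dots,H_k,V)$ with $k\ge0$, rational $p\times p$ matrices, and $V\succ0$. Let the first model have $k=0$ and $V=2I_p$. For the $i$th model, put
\begin{equation}\label{eqn: statistic}
\Lambda^i_t=\frac12\sum_{u=0}^t\Big(\|r_u\|^2-\Big\|r_u-\sum_{l=1}^{\min(k,u)}H_lr_{u-l}\Big\|_{V^{-1}}^2-\log\det V\Big).
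\end{equation}
The \textit{universal detector} with parameter $\alpha$ raises an alarm if $\Lambda_t^i\ge\log(2^i/\alpha)$ for some $1\le i\le N$ and $0\le t\le N$. Without an attack, each $\exp\Lambda^i_t$ is a positive martingale of mean one. By the maximal inequality, the false alarm probability is at most $\sum_i2^{-i}\alpha\le\alpha$. The detector does not depend on $\Gamma$, $\Psi$, $x^*$, $Q$, $R$, or the attacker's observations.

\begin{theorem}[Sharp Detection Threshold]\label{thm: threshold}
Let $\alpha_N\in(0,1)$ satisfy $-N^{-1}\log\alpha_N\to\epsilon\in[0,\infty)$.
\begin{enumerate}
\item[(a)] Let $j>J^*_\infty(\epsilon)$ and $\beta>0$. There is a linear Gaussian attack, not depending on $N$, that for all large $N$ succeeds at level $j$ with probability at least $1-\alpha_N-\beta$ against every detector with false alarm probability at most $\alpha_N$. If $\epsilon=0$, it can be chosen with $\sup_ND_N\le\beta$.
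\item[(b)] Let $j<J^*_\infty(\epsilon)$. There is $\sigma>0$ such that, for all large $N$, every attack succeeds at level $j$ against the universal detector with parameter $\alpha_N$ with probability at most $\exp(-\sigma N)$.
\end{enumerate}
\end{theorem}

The detector in (a) may be tailored to the attack strategy, and the attack in (b) may be tailored to the detector. The case $\epsilon=0$ includes every fixed false alarm probability, so all of these have the same threshold.

\begin{theorem}[Threshold for the Fully Informed Attacker]\label{thm: formula}
If the attacker is fully informed, then for every $\epsilon\in[0,\infty)$,
\begin{equation}\label{eqn: single}
J^*_\infty(\epsilon)=\min\{f(Y,Z): g(Y,Z)\le\epsilon\},
\end{equation}
where $(Y,Z)$ ranges over the pairs for which the constant sequence $(Y_t,Z_t)=(Y,Z)$ is a chain. The infimum~\eqref{eqn: threshold} is attained by a design in which $\check e-\mu$ is the output of a stable filter of order at most $4n$, driven by $\nu$ and private white noise.
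\end{theorem}

\subsection{Intermediate Results}
A design has been running forever, whereas an attack must start at time $0$, and an abrupt start can be detected. We fade in both the input and the output of the attacker's filter. For $\gamma\in(0,1]$ and an integer $\ell\ge1$, let $c_t=0$ for $t\le0$ and $c_t=\gamma\min(t/\ell,1)$ for $t>0$. With a private independent copy $\nu''$ of $\nu$, set
\begin{equation}\label{eqn: fade}
\nu'_t=c_t\nu_t+\sqrt{1-c_t^2}\,\nu''_t,\qquad e_t=c_t\big(\mu+(F\nu')_t+\eta_t\big).
\end{equation}

\begin{lemma}\label{lem: fade}
For a design with $D_\infty<\infty$, the attack~\eqref{eqn: fade} has the following properties.
\begin{enumerate}
\item[(i)] The average $N^{-1}\sum_{t=0}^Nq_t$ converges in probability to a constant. The constant does not depend on $\ell$, is continuous in $\gamma$, and equals $J_\infty$ at $\gamma=1$.
\item[(ii)] If $\gamma<1$, let $\Lambda_N$ be the log-likelihood ratio of the attacked law of $r_{\le N}$ to its nominal law. Under attack, $\Lambda_N/N$ converges in probability to a constant that is at most $\gamma^2D_\infty$.
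\item[(iii)] If $\gamma=1$ and $D_\infty=0$, then $\sup_ND_N=O(1/\ell)$ as $\ell\to\infty$.
\end{enumerate}
\end{lemma}

For the converse, we use the fact that no attack can correlate itself with noise that it has not seen. Given a cutoff $m$, write
\[
\langle\psi,\psi'\rangle_k=\frac1N\sum_{t:\ 0\le t,\,t+k<m}\psi_{t+k}\psi_t'^T .
\]
Let $b_t=(1,\nu_t,\zeta^0_t,\zeta_t^\perp)$. For an integer $k_0\ge1$, call a sample path \textit{$k_0$-typical} at horizon $N$ if the following hold for all integers $m\in[N-\sqrt N,N+1]$ and $|k|\le k_0$:
\begin{enumerate}
\item[(T1)] $\|\langle b,b\rangle_k-\E\,b_kb_0^T\|_F\le1/k_0$.
\item[(T2)] If $\sum_{t<m}\|e_t\|^2\le k_0N$, then $\|\langle\zeta^\perp,e\rangle_k\|_F\le1/k_0$ and, when $k\ge1$, also $\|\langle\nu,e\rangle_k\|_F\le1/k_0$.
\end{enumerate}

\begin{lemma}\label{lem: typical}
For each $k_0$ there is $\sigma>0$ such that, for all large $N$ and all attacks, the sample path is $k_0$-typical with probability at least $1-\exp(-\sigma N)$.
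\end{lemma}

\begin{lemma}\label{lem: limit}
Let $\alpha_N$ be as in Theorem~\ref{thm: threshold}. Suppose that for every $k_0$ there are a horizon $N\ge k_0$ and a $k_0$-typical sample path on which some attack succeeds at level $j$ against the universal detector. Then some design has $J_\infty\le j$ and $D_\infty\le\epsilon$.
\end{lemma}

\subsection{Proofs of Theorems~\ref{thm: threshold} and~\ref{thm: formula}}
\begin{proof}[Proof (Theorem~\ref{thm: threshold})]
(a) Choose a design with $J_\infty<j$ and $D_\infty\le\epsilon$, and use~\eqref{eqn: fade}.

If $\epsilon=0$, take $\gamma=1$. By Lemma~\ref{lem: fade}(iii), we can take $\ell$ so large that $\sup_ND_N\le\min(\beta,\beta^2/2)$. Every detector then raises an alarm with probability at most $\alpha_N+\beta/2$. By Lemma~\ref{lem: fade}(i), the average cost exceeds $j$ with vanishing probability.

If $\epsilon>0$, take $\ell=1$, and take $\gamma<1$ so close to $1$ that the limiting cost is below $j$. Fix $\epsilon'\in(\gamma^2\epsilon,\epsilon)$. By a change of measure, every detector raises an alarm with probability at most
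\[
\mathbb{P}(\Lambda_N>N\epsilon')+\alpha_N\exp(N\epsilon').
\]
The first term vanishes by Lemma~\ref{lem: fade}(ii), and the second because $\epsilon'<\epsilon$.

(b) No design has $J_\infty\le j$ and $D_\infty\le\epsilon$. By Lemma~\ref{lem: limit}, there is $k_0$ such that, for $N\ge k_0$, no attack succeeds on any $k_0$-typical path. Lemma~\ref{lem: typical} completes the proof.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm: formula})]
Given a design, let $\phi_t$ be the stationary solution of~\eqref{eqn: augmented} with input $\check e$. The proof of Lemma~\ref{lem: moments} applies to this process and gives a constant chain with $f=J_\infty$. The matrix $\cG Z\cG^T$ is the prediction error covariance of $\check r$, so $g=D_\infty$ by~\eqref{eqn: szego}.

Conversely, take a constant chain with $g\le\epsilon$. Run~\eqref{eqn: augmented} and~\eqref{eqn: strategy} as an auxiliary recursion with $r_{<0}=0$. Start from independent Gaussian vectors $\widetilde\xi_0\sim\mathcal N(0,\cE Z\cE^T)$ and $\overline\xi_0$, where $\overline\xi_0$ has last coordinate $1$ and second moment $\cE Y\cE^T$. Because of the constant coordinate, second moments determine means. Lemma~\ref{lem: realization} therefore shows that the Gaussian Markov process $(\overline\xi_t,\widetilde\xi_t)$ is stationary. Extend it to all $t\in\mathbb{Z}$, together with its driving noise $\upsilon_t=(\nu_t,\overline\eta_t,\widetilde\eta_t,\eta'_t)$. By stability, $\xi$ is the stationary response to $\nu$ and the resulting input $e$, and the cost per step is $f(Y,Z)$. By Lemma~\ref{lem: realization}, the error covariance in predicting $r_t$ from any finite past is at least $\cG Z\cG^T$. The same then holds for the infinite past.

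After centering and deleting the constant coordinates, the state $\psi_t\in\mathbb{R}^{4n}$ of this process obeys a recursion $\psi_{t+1}=A_c\psi_t+B_c\upsilon_t$. Stationarity gives $\sum_{k\ge0}A_c^kB_cB_c^T(A_c^k)^T\preceq\Cov(\psi_0)$, so $A_c$ is stable on its reachable subspace. Hence
\[
\psi_t=\sum_{k\ge0}A_c^kB_c\upsilon_{t-1-k}+\psi_t^\infty ,
\]
where $\psi^\infty_t=\lim_kA_c^k\psi_{t-k}$ is independent of $\upsilon$. It satisfies $\psi_{t+1}^\infty=A_c\psi_t^\infty$, so its spectral measure is atomic. Delete its contribution from $e$. This leaves the means and the absolutely continuous spectra unchanged and does not increase the covariances. What remains is a design of the stated order, with $J_\infty\le f$ and, by~\eqref{eqn: szego}, $D_\infty\le g$.

The two infima are thus equal. Finally, a bound on $f$ bounds $\E\|x_t\|^2$ in the stationary process above, and $g\le\epsilon$ bounds $\E\|r_t\|^2$. Lemma~\ref{lem: energy} then bounds $\E\|\phi_t\|^2=\trace(Y+Z)$. The sublevel sets in~\eqref{eqn: single} are therefore compact, and the minimum is attained.
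\end{proof}

\section{Examples}\label{sect: example}
Consider a scalar plant under a sensor attack, with $A=a\in(-1,1)$, $B=C=\Psi=Q=1$, $\Gamma=0$, and $A_L=b\ne0$. Scale the noises so that $S=1$. Then $G_r=(z-a)/(z-a+aK)$.

\subsection{An Undetectable Attack}
Let the attacker be fully informed. The zero bias constraint $r=r^0$, which~\cite{ChenConstraints} uses to keep alarms at the false alarm rate, forces $e\equiv0$ here. We compare this with $J^*_\infty(0)$. By~\eqref{eqn: filter} and~\eqref{eqn: effect}, every design has
\[
\check x_t=n_t+K\sum_{k\ge0}\big(a^k\nu_{t-k}+(b^k-a^k)\check r_{t-k}\big).
\]
If $D_\infty=0$, then $\mu=0$, the process $\check r$ is standard white noise, and the causal filter $\Theta=1+G_rF$ has modulus at most $1$. The only part of the cost that depends on the design is then the cross term
\[
2K^2\tau\sum_{k\ge0}\Theta_ka^k,\qquad \tau=\frac1{1-ab}-\frac1{1-a^2}.
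\]
By the maximum principle, the sum lies in $[-1,1]$, and $\check r=\pm\nu$ attains both ends. If $J_\infty^0$ is the cost without an attack, we conclude that
\[
J_\infty^*(0)=J_\infty^0-4K^2\max(\tau,0).
\]
For $a=1/2$ and $b=3/4$, an undetectable attack lowers the cost by $16K^2/15$. By Theorem~\ref{thm: threshold}, no nonlinear attack gains more at any fixed false alarm probability.

\subsection{An Attacker with Noisy Readings}
Now let $a=0$, so that $G_r=1$, $G_x=bK/(z-b)$, and $x_t=\widehat x_{t|t-1}+w_{t-1}$. For $R>0$, the fully informed attack of~\cite{Chen} solves a noiseless tracking problem with state $\widehat x_{t|t-1}$ and input $r_t$. It makes each $r_t$ an affine function of $\widehat x_{t|t-1}$. Testing this identity detects the attack surely, with no false alarms.

Suppose instead that the attacker observes $o_t=x_t+v_t-b\widehat x_{t-1}+v^a_t=r_t^0+v_t^a$. Then $M_r=\rho$, where $\rho^{-2}=1+\E(v^a_t)^2$. By~\eqref{eqn: spectrum}, $\Phi_r=1-\rho^2+|\rho+F|^2+\Omega$. The attainable spectra are therefore exactly those with $\Phi_r\ge1-\rho^2$. Since $w_{t-1}$ is independent of $r_{<t}$,
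\[
J_\infty=\E w_0^2+(G_x(1)\mu-x^*)^2+R\mu^2+\oint(R+|G_x|^2)\Phi_r .
\]
For $\lambda>0$, pointwise minimization shows that a design minimizes $J_\infty+2\lambda D_\infty$ if and only if
\begin{equation}\label{eqn: clipped}
\mu=\frac{G_x(1)x^*}{\lambda+R+G_x(1)^2},\qquad\Phi_r=\max\Big\{1-\rho^2,\ \frac{\lambda}{\lambda+R+|G_x|^2}\Big\}.
\end{equation}
Let $\epsilon$ be the divergence rate of~\eqref{eqn: clipped}. The designs that attain $J^*_\infty(\epsilon)$ are then exactly those that satisfy~\eqref{eqn: clipped}.

Choose $\rho$ so that $1-\rho^2$ lies strictly between the extreme values of the second entry of the maximum. Then $\Phi_r$ is constant on an arc without being constant, so it is not rational. No design generated by a finite-dimensional filter is optimal. The finite order conclusion of Theorem~\ref{thm: formula} thus fails without full information.

\section{Conclusion}\label{sect: conclusion}
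We have found the exact long-run limit on how closely an attacker can hold a CPS to a target state without an alarm. Linear Gaussian attacks approach this limit against every detector, and a single detector enforces it against every attack. For a fully informed attacker, both the limit and the optimal finite horizon attack under a divergence budget come from finite convex programs. We have assumed that the attacker knows the model and that the system does not change its control law to expose attacks. Relaxing either assumption, and finding the success probability at the threshold itself, remain open.

\appendices
\section{Proof of Lemma~\ref{lem: energy}}
By~\eqref{eqn: effect}, $\omega$ is the output of a stable causal filter with input $r-r^0$. Its energy on $[0,N]$ is thus at most a constant times that of $\zeta-\zeta^0$. The same follows for $d=x-x^0-\omega$. Moreover,
\[
\Psi e_t=S(r_t-r_t^0)-Cd_t,\qquad\Gamma e_t=d_{t+1}-Ad_t+AKS(r_t-r^0_t).
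\]
Use the first identity for $t\le N$, the second for $t<N$, and the injectivity of $[\Gamma^T\ \Psi^T]^T$. The stationary case is the same, with mean squares in place of sums.\hfill$\square$

\section{Proof of Lemma~\ref{lem: moments}}
Write $\overline\phi_t=\E[\phi_t\mid r_{<t}]$ and $\widetilde\phi_t=\phi_t-\overline\phi_t$. The pairs are admissible because $\nu_t$ is independent of $(\xi_t,r_{<t})$. The initial conditions hold because $\xi_0$ is a function of $r_{<0}$. By orthogonality, $\phi_t$ has second moment $Y_t+Z_t$. Together with~\eqref{eqn: augmented}, this gives~\eqref{eqn: moment} and $\E q_t=f_t(Y_t,Z_t)$.

The estimate $\cF\overline\phi_t+\cK_t(r_t-\cG\overline\phi_t)$ of $\xi_{t+1}$ is a function of $r_{\le t}$. Its error is $(\cF-\cK_t\cG)\widetilde\phi_t$, with covariance $W_t$. The conditional mean does at least as well, so $X_{t+1}\preceq W_t$, which is~\eqref{eqn: lmi}. Finally, the Gaussian law maximizes entropy for a given covariance, so
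\[
h(r_t\mid r_{<t})\le h(\cG\widetilde\phi_t)\le\tfrac12\log\det(2\pi\mathrm{e}\,\cG Z_t\cG^T).
\]
Substituting in~\eqref{eqn: chain} gives the bound on $D_N$.\hfill$\square$

\section{Proof of Lemma~\ref{lem: realization}}
We show by induction that $\widetilde\xi_t\sim\mathcal N(0,X_t)$ is independent of $(\overline\xi_t,r_{<t})$ and that $\overline\xi_t$ has second moment $\cE Y_t\cE^T$. Assume this at time $t$. Since $\overline\phi_t=(\overline\xi_t,0,\overline e_t)$, admissibility and the choice of regression matrices give the conclusion of the lemma at time $t$.

Let $\psi=(\cF-\cK_t\cG)\widetilde\phi_t$. It has covariance $W_t$ and is independent of $\cG\widetilde\phi_t$. Since $X_{t+1}\preceq W_t$, we have $X_{t+1}W_t^\dagger W_t=X_{t+1}$. By~\eqref{eqn: strategy},
\[
\Cov(\widetilde\xi_{t+1})=\Cov(\widetilde\xi_{t+1},\psi)=X_{t+1}.
\]
So $\widetilde\xi_{t+1}$ is uncorrelated with $(\psi-\widetilde\xi_{t+1},\cG\widetilde\phi_t)$. These three vectors are jointly Gaussian and jointly independent of $(\overline\phi_t,r_{<t})$. Therefore $\widetilde\xi_{t+1}$ is independent of $(\psi-\widetilde\xi_{t+1},\cG\widetilde\phi_t,\overline\phi_t,r_{<t})$. This collection determines
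\[
r_t=\cG\overline\phi_t+\cG\widetilde\phi_t\qquad\text{and}\qquad\overline\xi_{t+1}=\cF\overline\phi_t+\cK_t\cG\widetilde\phi_t+(\psi-\widetilde\xi_{t+1}).
\]
Finally, the second moment of $\overline\xi_{t+1}$ is $\cF(Y_t+Z_t)\cF^T-X_{t+1}$, which equals $\cE Y_{t+1}\cE^T$ by~\eqref{eqn: moment}.\hfill$\square$

\section{Proof of Lemma~\ref{lem: fade}}
We identify a function on the circle with its doubly infinite convolution matrix, and $c$ with the diagonal matrix of the $c_t$. Note that $\nu'$ is standard white noise.

\underline{Part (i)}: Let $\check e$ be given by~\eqref{eqn: fade} with $c_t=\gamma$ for all $t\in\mathbb{Z}$. It is the input of the design
\[
\big(\gamma\mu,\ \gamma^2F,\ \gamma^2(1-\gamma^2)FF^H+\gamma^2\Omega\big).
\]
By~\eqref{eqn: spectrum}, its response $\check\zeta$ has mean $\gamma G(1)\mu$ and spectral density $(1-\gamma^2)\Phi^0+\gamma^2\Phi$. Its cost is continuous in $\gamma$. By convexity, its divergence rate is at most $\gamma^2D_\infty$.

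The difference $e_t-\check e_t$ is bounded in mean square. For $t\ge\ell$, its mean square is at most $4\sum_{k>t-\ell}\|F_k\|_F^2$, which tends to $0$. As $G$ is stable, $\E\|\zeta_t-\check\zeta_t\|^2\to0$. A stationary Gaussian process with a spectral density is ergodic, so (i) follows from the ergodic theorem. In the same way, $N^{-1}\sum_{t=0}^N\|r_t\|^2\to\E\|\check r_0\|^2$ in probability.

\underline{Part (ii)}: The process $r^0-M_rc\nu'$ is independent of $(\nu',\eta)$. Its covariance is $I-M_rc^2M_r^H\succeq(1-\gamma^2)I$, because $M_rM_r^H\preceq I$. It differs from $r$ by a function of $(\nu',\eta)$, so $\Cov(r)\succeq(1-\gamma^2)I$.

Let $\mathbf r=(r_0,\dots,r_N)$, and let $\mathbf m$ and $\Sigma_N$ be its conditional mean and covariance given $r_{<0}$. Then $\Sigma_N\succeq(1-\gamma^2)I$. The attack does not change $r_{<0}$, so
\begin{equation}\label{eqn: llr}
2\Lambda_N=\|\mathbf r\|^2-\|\mathbf r-\mathbf m\|^2_{\Sigma_N^{-1}}-\log\det\Sigma_N .
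\end{equation}
The middle term is $\chi^2$ with $(N+1)p$ degrees of freedom.

Since $r^0$ is white, the total variance of $\E[\check r_t\mid r^0_{<0}]$ is $\sum_{k>t}\|\Cov(\check r_k,r_0^0)\|_F^2$, which tends to $0$. Together with part (i), this shows that $\mathbf r-\mathbf m$ differs from $\check{\mathbf r}-\E\check{\mathbf r}$ by a vector of mean square $o(N)$. By the Cauchy--Schwarz inequality, $\Sigma_N-\Cov(\check{\mathbf r})$ has trace norm $o(N)$. Both matrices dominate $(1-\gamma^2)I$, so their log-determinants differ by $o(N)$. By~\eqref{eqn: szego} and~\eqref{eqn: llr}, $\Lambda_N/N$ converges in probability to the divergence rate of the design in part (i).

\underline{Part (iii)}: The condition $D_\infty=0$ means that $G_r(1)\mu=0$ and $\Phi_r=I_p$. By~\eqref{eqn: spectrum},
\begin{equation}\label{eqn: white}
G_rFM_r^H+M_rF^HG_r^H+G_r\Phi_eG_r^H=0 .
\end{equation}
The function $G_r\Phi_eG_r^H$ is the spectral density of the difference of two standard white processes, so it is at most $4I_p$. Hence $\|\Phi_eG_r^H\|_F^2\le4p\trace\Phi_e$, and $\Phi_eG_r^H$ is square integrable.

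Let $E_G=G_rc-cG_r$ and $E_M=M_rc-cM_r$. If $G_{r,k}$ are the coefficients of $G_r$, then
\[
(E_G\psi)_t=\sum_k(c_{t-k}-c_t)G_{r,k}\psi_{t-k},\qquad\sum_t(c_{t-k}-c_t)^2\le k^2/\ell .
\]
By the triangle inequality, every square integrable function $X$ on the circle satisfies
\begin{equation}\label{eqn: commutator}
\|E_GX\|_F\le\ell^{-1/2}\sum_k|k|\,\|G_{r,k}\|_F\Big(\oint\|X\|_F^2\Big)^{1/2}=O(\ell^{-1/2}),
\end{equation}
where the left side is the Frobenius norm of an infinite matrix. The same holds for $E_M$. Likewise, the mean sequence $\E r=cG_r(1)\mu+E_G\mu=E_G\mu$ has Euclidean norm $O(\ell^{-1/2})$.

From~\eqref{eqn: fade}, $\Cov(e)=c\Phi_ec$ and $\Cov(e,r^0)=cFcM_r^H$. Therefore
\[
\Cov(r)-I=G_rcFcM_r^H+(G_rcFcM_r^H)^H+G_rc\Phi_ecG_r^H .
\]
We move the factors $c$ to the outside:
\begin{align*}
G_rcFcM_r^H&=cG_rFM_r^Hc+(E_GF)cM_r^H+cG_r(E_MF^H)^H,\\
G_rc\Phi_ecG_r^H&=cG_r\Phi_eG_r^Hc+(E_G\Phi_eG_r^H)c+c(E_G\Phi_eG_r^H)^H+(E_G\Phi_e^{1/2})(E_G\Phi_e^{1/2})^H .
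\end{align*}
The leading terms cancel by~\eqref{eqn: white}. The operators $c$, $G_r$, and $M_r$ are bounded, so~\eqref{eqn: commutator} gives $\|\Cov(r)-I\|_F=O(\ell^{-1/2})$.

On a finite time window, let $1+\lambda_i$ be the eigenvalues of the covariance of $r$. For large $\ell$, all $|\lambda_i|\le1/2$, whatever the window. The divergence on the window is then at most
\[
\tfrac12\|\E r\|^2+\tfrac12\sum_i\big(\lambda_i-\log(1+\lambda_i)\big)\le\tfrac12\|\E r\|^2+\tfrac12\sum_i\lambda_i^2=O(1/\ell),
\]
uniformly in the window. Since $D_N$ is the supremum of the divergences on the finite windows that end at $N$, part (iii) follows.\hfill$\square$

\section{Proof of Lemma~\ref{lem: typical}}
There are $O(\sqrt N)$ scalar conditions, so an exponential bound for each is enough.

Each entry of $\langle b,b\rangle_k$ is a constant, a linear form, or a quadratic form in a Gaussian vector of dimension $O(N)$, whose covariance has bounded operator norm. The linear forms have variance $O(1/N)$, and the matrices of the quadratic forms have operator norm $O(1/N)$. The expectation of $\langle b,b\rangle_k$ is within $O(N^{-1/2})$ of $\E\,b_kb_0^T$. The Gaussian tail bound and the Hanson--Wright inequality~\cite{Rudelson} show that (T1) fails with exponentially small probability.

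For (T2), let $\tau\ge1$ bound the norm of the spectral density of $\zeta^\perp$. Let $\Xi$ be an entry of $N\langle\zeta^\perp,e\rangle_k$, or of $N\langle\nu,e\rangle_k$ with $k\ge1$. For every real $\lambda$,
\[
\E\exp\Big(\lambda\Xi-\frac{\tau\lambda^2}2\sum_{t<m}\|e_t\|^2\Big)\le1 .
\]
In the first case, this holds because, given $(U,\nu)$, $\Xi$ is centered Gaussian with variance at most $\tau\sum_{t<m}\|e_t\|^2$. In the second, it follows by successive conditioning, since $\nu_{t+k}$ is independent of $(U,\nu_{<t+k})$, which determines $e_0,\dots,e_t$. For $a>0$, Markov's inequality gives
\[
\mathbb{P}\Big(|\Xi|>aN,\ \sum_{t<m}\|e_t\|^2\le k_0N\Big)\le2\exp\Big(-\frac{a^2N}{2\tau k_0}\Big).
\]
This bound does not depend on the attack.\hfill$\square$

\section{Proof of Lemma~\ref{lem: limit}}
Fix one such path for each $k_0$. All limits are taken as $k_0\to\infty$, along a subsequence.

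\underline{Choice of cutoff}: There is no alarm, so
\[
\Lambda_N^1=\tfrac14\sum_{t=0}^N\|r_t\|^2-\tfrac{(N+1)p}2\log2<\log(2/\alpha_N)=O(N).
\]
Thus $r$ has energy $O(N)$ on $[0,N]$. So does $x$, by the cost bound, and so does $\zeta^0$, by (T1). Lemma~\ref{lem: energy} gives $\sum_{t\le N}\|\theta_t\|^2+\sum_{t<N}\|e_t\|^2=O(N)$. We can therefore choose $m\in[N-\sqrt N,N]$ with $\|\theta_m\|^2=O(\sqrt N)$. The hypothesis of (T2) holds once $k_0$ is large.

Set all sequences, including the constant coordinate of $b$, to zero outside $[0,m)$. Then $\zeta=\zeta^0+Ge$ holds for $t<m$. For $t\ge m$, the two sides differ by the free response of~\eqref{eqn: effect} from $\theta_m$, whose energy is $o(N)$.

\underline{The limiting design}: The correlations $\langle\cdot,\cdot\rangle_k$ of $(b,e)$ are bounded uniformly in $k$ and form a nonnegative definite sequence. Pass to a subsequence along which they converge for every $k$. The limit is the covariance sequence of a centered stationary Gaussian process $(\widehat b,\widehat e)$, where $\widehat b=(\iota,\widehat\nu,\widehat\zeta^0,\widehat\zeta^\perp)$.

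By (T1), $\widehat b$ has the second moments of the original process $b$. So $\iota$ is constant in time, has variance $1$, and is orthogonal to the other components, which satisfy~\eqref{eqn: projection}. By (T2), $\widehat e_t$ is orthogonal to all of $\widehat\zeta^\perp$ and to $\widehat\nu_u$ for $u>t$. Projecting $\widehat e$ on $\widehat b$ therefore gives
\[
\widehat e=\mu\iota+F\widehat\nu+\widehat\eta,
\]
where $F$ is causal and square summable, and $\widehat\eta$ is stationary and orthogonal to $\widehat b$. Let $\Omega$ be the density of the absolutely continuous part of the spectral measure of $\widehat\eta$. We show that $(\mu,F,\Omega)$ is the required design.

Put $(x',r')=\widehat\zeta^0+G\widehat e$. This process is $G(1)\mu\iota$ plus a process orthogonal to $\iota$. The spectral measure of the latter is the sum of a part with density~\eqref{eqn: spectrum} and a nonnegative singular part. The coefficients of $G$ are summable and the free response is negligible, so the correlations of $(1,x,r)$ converge to those of $(\iota,x',r')$.

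\underline{Cost}: Since $q_t\ge0$,
\[
j\ge\lim\frac1N\sum_{t=0}^{m-1}q_t=\E\|x'_0-x^*\iota\|_Q^2+\E\|r'_0\|_R^2\ge J_\infty .
\]

\underline{Divergence}: Fix a model $i$. For $N\ge i$, we have $\Lambda^i_{m-1}<\log(2^i/\alpha_N)$. Extending the sum of the prediction errors in~\eqref{eqn: statistic} to all $u\in\mathbb{Z}$, for the truncated sequence $r$, can only decrease the left side. Dividing by $N$ and passing to the limit, we obtain
\[
\E\|r_0'\|^2-\E\Big\|r'_0-\sum_{l=1}^kH_lr'_{-l}\Big\|^2_{V^{-1}}-\log\det V\le2\epsilon .
\]
By continuity, this holds for all real $H_l$ and all $V\succ0$. Let the predictor approach the optimal one, with error covariance $V_\infty$. Take $V=V_\infty+aI_p$ and let $a\downarrow0$. This gives
\[
\E\|r_0'\|^2-p-\log\det V_\infty\le2\epsilon .
\]
Now $\E\|r_0'\|^2\ge\|G_r(1)\mu\|^2+\oint\trace\Phi_r$, and $\log\det V_\infty=\oint\log\det\Phi_r$ by~\eqref{eqn: szego}. Hence $D_\infty\le\epsilon$.\hfill$\square$

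\end{document}
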